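\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OD}{\mathcal{O}_{\mathcal{D}}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{result}{Result}

\begin{document}

\title{Non-local order in lattice superfluids, Stiffness and the $L\ln L$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the parity order of a lattice superfluid in $d\geq2$ dimensions
decays faster than any perimeter law, without using duality, large filling or a
Gaussian approximation. For nearest-neighbor bosons with a finite local Hilbert
space, a condensate and a bound on the static response imply
$|\langle e^{i\theta N_\D}\rangle|\leq\exp(-c\,\theta^2L^{d-1}\ln L)$ for all
$|\theta|\leq\pi$, where $N_\D$ is the particle number in a domain of size $L$.
With a bounded compressibility, the exponent is of the correct order on average
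over $\theta$. The conditions are verified, in explicit ranges of couplings, for
hard-core bosons at half filling and for the spin-one model of bosons at unit
filling. As a consequence, the fractional brane parity measured with quantum gas
microscopes vanishes in these superfluids at least as a power of $L$.
\end{abstract}
\maketitle

\section{Introduction}

A broken symmetry can be detected in two complementary ways. One may correlate a
local order parameter at distant points, or one may apply the symmetry to a
finite domain only and ask how much the state has changed. The second route
leads to disorder operators~\cite{kc}. For bosons in an optical lattice, the
relevant operator is the parity of the number of atoms in the domain. It was
introduced in one dimension by Berg et al.~\cite{berg} and has been measured in
one~\cite{endres} and in two dimensions~\cite{wei,hur}.

Rath, Simeth, Endres and Zwerger~\cite{rath} predicted that the parity of a
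two-dimensional domain of size $L$ decays as $e^{-cL}$ in the Mott insulator (MI)
and as $e^{-cL\ln L}$ in the superfluid (SF). Their derivation passes to the limit
of large filling, applies the Villain approximation, and replaces the dual gauge
theory by a Gaussian action. They left the experimentally relevant low fillings
to numerical work. The $L\ln L$ law has since been obtained from the theory of
higher-form symmetries~\cite{lake} and observed in Monte Carlo
simulations~\cite{wcm}. A semiclassical vortex calculation extends it to the form
$\theta^2L^{d-1}\ln L$ for a rotation by the angle $\theta$~\cite{cusp}. Fazzini et
al.~\cite{fazzini} proposed to scale $\theta$ with $L$, which turns the
logarithm into an order parameter. All these results rest on effective theories
or on numerics. Rigorous duality estimates for disorder operators exist in
classical abelian models~\cite{fs}, and general constraints between order and
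disorder parameters are known for spin chains~\cite{levin}. The uncertainty
relation of Pitaevskii and Stringari~\cite{ps} connects a condensate to density
fluctuations, but controls only their second moment. We know of no proof of the
$L\ln L$ law for bosons at finite filling.

Here we give such a proof, in every dimension $d\geq2$ and uniformly in the
angle. It works directly with the ground state vector and needs no positivity of
the wave function. Its main ingredient is a many-body version of the exponential
weights of Combes, Thomas and Agmon~\cite{ct,agmon}, switched on one length scale
at a time. Reflection positivity~\cite{dls,kls1,kls2} enters only afterwards, to
check the two conditions of the general result in specific models.

\section{Lattice Bosons and Parity Order}
\label{sec:model}

We consider periodic hypercubic lattices $\Lambda$ of even side in $d\geq2$
dimensions. Each site carries a finite-dimensional Hilbert space, a number
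operator $n_x$ with integer eigenvalues, and an operator $b_x$ with
$[n_x,b_x]=-b_x$ and $\|b_x\|\leq1$. The Hamiltonian is translation invariant
and of the form
\begin{equation}
H=\sum_{\langle xy\rangle}h_{xy},\qquad [h_{xy},n_x+n_y]=0,\qquad
\|h_{xy}\|\leq K .
\label{eq:H}
\end{equation}
On-site terms, including the chemical potential, are distributed over the bonds.
The Bose-Hubbard model with any cutoff on the occupation numbers is an example.
We write $E_0$ for the lowest eigenvalue of $H$ and study
\begin{equation}
\OD(\theta)=\big\langle e^{i\theta N_\D}\big\rangle,\qquad
N_\D=\sum_{x\in\D}n_x ,
\end{equation}
in an arbitrary ground state on $\Lambda$. Up to a sign, $\OD(\pi)$ is the parity
order parameter of Ref.~\cite{rath}.

Decompose $b_x=X^1_x+iX^2_x$ into Hermitian parts and set
$X^\nu(f)=\sum_xf_xX^\nu_x$ for real $f$. For a set $B$ of sites, $b_B$ and
$X_B^\nu$ denote averages over $B$, and
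\begin{equation}
W_B=(X^1_B)^2+(X^2_B)^2=\tfrac12(b_B^\dagger b_B+b_Bb_B^\dagger)\leq1 .
\end{equation}
By a \emph{homogeneous ground state} we mean a translation invariant state on
$\mathbb Z^d$ of minimal energy per site. A superfluid is characterized by two
conditions. The first is condensation: there is an $m>0$ such that
\begin{equation}
\lim_{Q\uparrow\mathbb Z^d}\omega(W_Q)\geq m^2
\quad\text{for every homogeneous ground state }\omega,
\tag{H1}\label{H1}
\end{equation}
the limit being taken along cubes. The second is stiffness, in the form known as
Gaussian domination: there is a $\rho>0$ such that, on every $\Lambda$,
\begin{equation}
H-X^\nu(f)\geq E_0-\frac1{2\rho}\langle f,(-\Delta)^{-1}f\rangle
\quad\text{whenever }\sum_xf_x=0 .
\tag{H2}\label{H2}
\end{equation}
Here $\nu=1,2$ and $\Delta$ is the lattice Laplacian. In particular, the static
response at wave number $q$ is at most of order $1/\rho q^2$.

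\begin{result}\label{r1}
Assume \eqref{H1} and \eqref{H2}. There are $c_d>0$, depending only on $d$, and
$L_0$, independent of $\Lambda$, with the following property. Let $\D$ be any set
which contains a cube of side $L\geq L_0$ and is disjoint from some translate of
this cube along a lattice axis. Then, for all $|\theta|\leq\pi$,
\begin{equation}
|\OD(\theta)|\leq
\exp\Big(-c_d\,m^4\sqrt{\rho/K}\;\theta^2L^{d-1}\ln L\Big).
\label{eq:main}
\end{equation}
\end{result}

No regularity of the boundary is required. Since the bound is uniform in
$\Lambda$, it persists in the thermodynamic limit.

A converse needs a bound on the compressibility. Partition $\Lambda$ into cells,
which are cubes of side two, and put $N(w)=\sum_xw_x(n_x-\bar n)$. The condition
is that, for some $\bar n$ and $\kappa$ independent of $\Lambda$,
\begin{equation}
H-N(w)\geq E_0-\frac\kappa2\|w\|^2
\quad\text{for all real $w$ constant on cells},
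\tag{H3}\label{H3}
\end{equation}
where $\|w\|^2=\sum_xw_x^2$.

\begin{result}\label{r2}
Assume \eqref{H3}, and let $\D$ be a cube of side $L$ made of cells. There is a
constant $C'$, independent of $L$ and $\Lambda$, such that for all
$0<\theta_0\leq\pi$
\begin{equation}
-\frac1{\theta_0}\int_0^{\theta_0}\ln|\OD(\theta)|\,\dd\theta
\leq C'\theta_0^2L^{d-1}\ln L .
\label{eq:converse}
\end{equation}
\end{result}

When all three conditions hold, the left-hand side of \eqref{eq:converse} is
therefore of the exact order $\theta_0^2L^{d-1}\ln L$ for large cubes.

Our examples are the spin-$S$ Hamiltonians
\begin{equation}
H=\sum_{\langle xy\rangle}\big[-J(S^1_xS^1_y+S^2_xS^2_y)+VS^3_xS^3_y\big]
+\frac U2\sum_x(S^3_x)^2,
\label{eq:spin}
\end{equation}
with $J>0$ and $U,V\geq0$. They describe bosons with $n_x=S^3_x+S$ and
$b_x=S^-_x/(S+\frac12)$ at filling $\bar n=S$. For $S=\frac12$ one has the
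hard-core Bose-Hubbard model at half filling. For $S=1$ one has the standard
particle-hole symmetric model of the SF--MI transition at unit
filling~\cite{aa,berg}.

\begin{result}\label{r3}
The models \eqref{eq:spin} obey \eqref{H2} with $\rho=J(S+\frac12)^2$. For $V>0$
they obey \eqref{H3} with $\kappa=1/2V$. Condition \eqref{H1}, and hence
\eqref{eq:main}, holds in each of the following cases:
\begin{enumerate}
\item[(i)] $S=\frac12$, $d=2$, $U=0$ and $V\leq J/10$;
\item[(ii)] $S\geq1$ or $d\geq3$, with $U=0$ and $V<J$;
\item[(iii)] $S\geq1$, $U\leq2J$ and $V\leq J/10$.
\end{enumerate}
\end{result}

\section{Phase mismatch and the logarithm}

We first describe the mechanism informally. Nothing in this section is used in
the proofs.

The operator $e^{i\theta N_\D}$ rotates the phase of the condensate inside $\D$.
Thus $\OD(\theta)$ is the overlap of the ground state with a state in which the
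phase jumps by $\theta$ at the boundary. Cover the boundary with $(L/r)^{d-1}$
cubes of side $r$. In each cube, the phase difference across the boundary has
zero-point fluctuations of variance $r^{1-d}$. A shift by $\theta$ should then
reduce the overlap by a factor $\exp(-c\theta^2r^{d-1})$ per cube, or by
$\exp(-c\theta^2L^{d-1})$ for all cubes together. This factor does not depend on
$r$, and the logarithm counts the dyadic values of $r$.

Two things are missing from this argument. First, variances say nothing about
exponentially small overlaps. A number distribution supported on even integers
has parity one, however broad it is. Second, the phase has no meaning where the
condensate vanishes, and rare configurations of this kind might dominate the
overlap.

Both difficulties are removed by trading probabilities for energies. We multiply
the ground state by an exponential weight that favors a phase mismatch on all
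scales larger than $r$. The resulting vector has an excess energy of order
$L^{d-1}/r$, with a small prefactor. This is too little either to twist or to
destroy the condensate in the cubes of side $r$. The weight on the scale $r$ must
then reduce the norm of the vector, and the argument can be repeated on the next
smaller scale.

\section{Phase coherence at low energy}
\label{sec:coh}

This section concerns arbitrary states on $\Lambda$, with excess energy
$\E=\langle H\rangle-E_0$. Here and in Section~\ref{sec:decay}, $C$ denotes
constants which depend only on $d$. Given $k$ disjoint cubes $Q_1,\dots,Q_k$ of
side $r\geq2$, we set
\begin{equation}
\epsilon=\frac{\E}{\rho\,k\,r^{d-2}},\qquad \alpha=\sqrt{K/\rho}.
\end{equation}

\subsection{Fluctuations from the static response}

Let $f$ be supported in the cubes and have zero sum on each of them. The Neumann
Laplacian of a cube has a gap of at least $4/r^2$. Therefore
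$\langle f,(-\Delta)^{-1}f\rangle=\sup_u[2\langle f,u\rangle-\|\nabla u\|^2]
\leq r^2\|f\|^2/4$. Applying \eqref{H2} to multiples of $f$ and optimizing, we
find for every positive functional $\omega$, normalized or not,
\begin{equation}
\omega\big(X^\nu(f)\big)^2\leq\frac{r^2}{2\rho}\,\|f\|^2\,\omega(1)\,
\omega(H-E_0).
\label{eq:lin}
\end{equation}

We need this inequality for a field $f$ which is itself an operator. To this end
we measure the operator weakly and use the outcome as the field, a variant of IMS
localization~\cite{cfks}. Let $u_g$ and $v_g$ be real functions supported in
$Q_g$ and bounded by $2^dr^{-d}$, with $\sum_xv_g(x)=0$. Put $A_g=X^\mu(u_g)$ and
$D_g=X^\nu(v_g)$. The $A_g$ commute with each other. For $\eta>0$ and
$y\in\mathbb R^k$ define
\begin{equation}
\Pi_y=\prod_g(2\pi\eta^2)^{-1/4}\exp\big[-(y_g-A_g)^2/4\eta^2\big].
\label{eq:Pi}
\end{equation}
Write $A\circ O=\frac12(AO+OA)$. Gaussian integration in a joint eigenbasis of the
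$A_g$ gives
\begin{equation}
\begin{gathered}
\int\dd y\,\Pi_yO\Pi_y=\M(O),\qquad
\int\dd y\,y_g\,\Pi_yO\Pi_y=A_g\circ\M(O),\\
\int\dd y\,y_gy_{g'}\,\Pi_y^2=A_gA_{g'}+\eta^2\delta_{gg'} .
\end{gathered}
\label{eq:ids}
\end{equation}
Here $\M(O)=\mathbb E\,e^{iG}Oe^{-iG}$ with $G=\sum_g\xi_gA_g$, and the $\xi_g$ are
independent centered Gaussian variables of variance $1/4\eta^2$.

The operator $G$ is a sum of one-site terms, and its first order contribution to
$\M$ averages to zero. Taylor's formula thus gives
$\|\M(O)-O\|\leq C\|O\|\eta^{-2}r^{-2d}$ for $O$ acting on at most two sites. At
most $2dkr^d$ bonds touch the cubes, so that
\begin{equation}
\|\M(H)-H\|\leq\frac{CKk}{\eta^2r^d},\qquad
\|\M(D_g)-D_g\|\leq\frac{C}{\eta^2r^{2d}} .
\label{eq:Merr}
\end{equation}
Now apply \eqref{eq:lin} to $\omega_y(O)=\langle\Pi_yO\Pi_y\rangle$ and
$f=\sum_gy_gv_g$, for which $\|f\|^2\leq4^dr^{-d}|y|^2$. Taking the square root,
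integrating over $y$ and using the Cauchy-Schwarz inequality yields
\begin{equation}
\Big|\sum_g\langle A_g\circ\M(D_g)\rangle\Big|^2\leq\frac{C}{\rho\,r^{d-2}}
\Big(\sum_g\langle A_g^2\rangle+k\eta^2\Big)\Big(\E+\frac{Kk}{\eta^2r^d}\Big).
\label{eq:bil}
\end{equation}

We use two special cases. For $A_g=D_g$ one has $\M(D_g)=D_g$. With
$\Sigma=\sum_g\langle D_g^2\rangle$, Eq.~\eqref{eq:bil} has the form
$\Sigma^2\leq a(\Sigma+k\eta^2)$, which implies $\Sigma\leq a+k\eta^2$. The choice
$\eta^2=\alpha r^{1-d}$ gives
\begin{equation}
\frac1k\sum_g\langle D_g^2\rangle\leq C\big(\epsilon+\alpha r^{1-d}\big).
\label{eq:sq}
\end{equation}
For general $A_g$ we take $\eta=1$ and use $\|A_g\|\leq2^d$ together with
\eqref{eq:Merr}. This gives
\begin{equation}
\frac1k\Big|\sum_g\langle A_g\circ D_g\rangle\Big|
\leq C\big(\sqrt\epsilon+(1+\alpha)r^{1-d}\big).
\label{eq:mixed}
\end{equation}

\subsection{Persistence of the condensate}

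Fix a power of two $\ell$. For a cube $Q$ whose side $R\geq\ell$ is a power of
two, let $\overline W_Q$ be the average of $W_B$ over the cubes $B$ of side $\ell$
that tile $Q$. Let $H_Q$ be the sum of the bond terms inside $Q$, and $E_Q$ its
lowest eigenvalue. We claim that there is a $\delta>0$ such that, for all large
$R$,
\begin{equation}
H_Q-E_Q\geq\delta R^d\big(\tfrac78m^2-\overline W_Q\big).
\label{eq:box}
\end{equation}

If not, there are states $\omega_j$ on cubes of side $R_j\to\infty$ with
$\omega_j(H_Q-E_Q)=o(R_j^d)$ and $\omega_j(\overline W_Q)<\frac78m^2$. Average
$\omega_j$ over translations in $\ell\mathbb Z^d$ within the cube and take a limit
point $\omega$. This state is $\ell$-periodic and has
$\omega(W_B)\leq\frac78m^2$. Its energy per site is minimal, because $E_Q$ is a
lower bound for the expectation of $H_Q$ in every state. The average
$\bar\omega$ of its $\ell^d$ translates is thus a homogeneous ground state. For a
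large cube $Q'$ tiled by the $B$, convexity of the square shows that $W_{Q'}$ is
at most the average of the $W_B$. Hence $\omega(W_{Q'})\leq\frac78m^2$. Since
$\bar\omega(W_{Q'})-\omega(W_{Q'})\to0$ as $Q'$ grows, this contradicts \eqref{H1}.

Fix $R$ so large that \eqref{eq:box} holds and $R\geq32dK/\delta m^2$. Consider
$k'$ disjoint cubes $Q$ of side $R$ in $\Lambda$. The bonds leaving them have a
total norm of at most $2dKk'R^{d-1}$. Removing these bonds from $H$, and bounding
$E_0$ from above with a product of ground states of the pieces, we obtain
\begin{equation}
H-E_0\geq\sum_Q(H_Q-E_Q)-4dKk'R^{d-1}
\geq\delta R^d\sum_Q\big(\tfrac34m^2-\overline W_Q\big).
\label{eq:local}
\end{equation}

Now let $r\geq R$ be a power of two. Denote by $w_s$ the average of
$\langle W_B\rangle$ over the dyadic subcubes $B$ of side $s$ of
$Q_1,\dots,Q_k$. Equation~\eqref{eq:local} states that
$w_\ell\geq\frac34m^2-\rho\epsilon/\delta r^2$. If $\hat B$ is the parent cube of
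$B$, then $w_s-w_{2s}$ equals the average of
$\sum_\nu\langle(X^\nu_B-X^\nu_{\hat B})^2\rangle$. We apply \eqref{eq:sq} to the
$k(r/2s)^d$ parent cubes, once for each of the $2^d$ positions of $B$ in
$\hat B$, and find
\begin{equation}
w_s-w_{2s}\leq C\big(\epsilon s^2/r^2+\alpha s^{1-d}\big).
\end{equation}
The sum over $s=\ell,2\ell,\dots,r/2$ is geometric, since $d\geq2$. Therefore
\begin{equation}
\frac1k\sum_g\langle W_{Q_g}\rangle\geq\frac34m^2-\frac{\rho\epsilon}{\delta r^2}
-C\big(\epsilon+\alpha\ell^{1-d}\big).
\label{eq:WQ}
\end{equation}

\subsection{Coherence between two parts of a cube}

Split each $Q_g$ into two sets $B_g$ and $B'_g$, each containing at least a
quarter of its sites. Define Hermitian operators $P_g$ and $Y_g$ by
\begin{equation}
b_{B_g}^\dagger b_{B'_g}=P_g+iY_g .
\end{equation}
Dropping the index $g$, set $D^\nu=X^\nu_B-X^\nu_{B'}$. Then
\begin{equation}
P=\sum_\nu X^\nu_BX^\nu_{B'},\qquad Y=X^2_B\circ D^1-X^1_B\circ D^2 .
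\end{equation}
With $p=|B|/|Q|\in[\frac14,\frac34]$, the commuting operators of one component
obey
\begin{equation}
X^\nu_BX^\nu_{B'}=(X^\nu_Q)^2+(1-2p)X^\nu_QD^\nu-p(1-p)(D^\nu)^2
\geq\tfrac34(X^\nu_Q)^2-\tfrac12(D^\nu)^2 .
\end{equation}
Equations \eqref{eq:sq} and \eqref{eq:WQ} thus give
\begin{equation}
\frac1k\sum_g\langle P_g\rangle\geq\frac9{16}m^2-\frac{\rho\epsilon}{\delta r^2}
-C\big(\epsilon+\alpha\ell^{1-d}\big),
\label{eq:P}
\end{equation}
while $k^{-1}|\sum_g\langle Y_g\rangle|$ obeys the bound \eqref{eq:mixed}.

We now choose $\ell$ so that $C\alpha\ell^{1-d}\leq m^2/48$ in \eqref{eq:P}. This
fixes $\delta$ and $R$. Since $m\leq1$, there are then $\epsilon_d>0$, depending
only on $d$, and constants $r_0$ and $C_0$, independent of $\Lambda$, with the
following property. If $r\geq r_0$ is a power of two and
$C_0r^{1-d}\leq\sigma\leq1$, every state with
$\epsilon\leq\epsilon_dm^4\sigma^2$ satisfies
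\begin{equation}
\sum_g\langle P_g\rangle\geq\tfrac12m^2k,\qquad
\Big|\sum_g\langle Y_g\rangle\Big|\leq\tfrac14m^2\sigma k .
\label{eq:coh}
\end{equation}

\section{Exponential weights and the decay of parity order}
\label{sec:decay}

By the triangle inequality it suffices to prove Result~\ref{r1} for a normalized
ground state vector $\Psi$. We may also assume $\theta>0$.

\subsection{Energy of a weighted ground state}

Let $T=e^{F_1}\cdots e^{F_p}$, where each $F_j=\sum_{\{x,y\}}F_{j,xy}$ is a sum of
Hermitian two-site operators of arbitrary range. Put
\begin{equation}
\lambda_j(x)=\sum_y\|F_{j,xy}\|,\qquad \lambda(x)=\sum_j\lambda_j(x),\qquad
\lambda_*=\sum_j\max_x\lambda_j(x).
\end{equation}
We show that, if $\lambda_*\leq\frac14$, the state $T\Psi/\|T\Psi\|$ has
\begin{equation}
\E\leq384\,d\,K\,\|\lambda\|^2 .
\label{eq:agmon}
\end{equation}

The vector $T\Psi$ is an eigenvector of $THT^{-1}$ with eigenvalue $E_0$, so
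$\E=\operatorname{Re}\langle H-THT^{-1}\rangle$. With $F(\tau)=F_j$ for
$j-1<\tau<j$, one has
\begin{equation}
THT^{-1}-H=\sum_{n\geq1}\int_{0<\tau_n<\dots<\tau_1<p}\dd^n\tau\,
[F(\tau_n),\dots,[F(\tau_1),H]\dots].
\end{equation}
The term $n=1$ is anti-Hermitian and does not contribute. The other terms are
estimated by counting connected clusters, as in Ref.~\cite{akl}. Start from a
bond $\langle xy\rangle$. The pair chosen in the $i$-th commutator must meet the
set of at most $i+1$ sites reached before, and it contributes twice its norm.

For $i\geq3$ we bound the sum over pairs by $i+1$ times the maximum over sites,
and we keep only the ordering among $\tau_3,\dots,\tau_n$. These commutators then
contribute at most
\begin{equation}
\frac{(n+1)!}{3!}\,\frac{(2\lambda_*)^{n-2}}{(n-2)!}
=\binom{n+1}{3}(2\lambda_*)^{n-2}.
\end{equation}
The sum of this expression over $n\geq2$ is $(1-2\lambda_*)^{-4}\leq16$. In the
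first two commutators, the second pair meets either the bond or the new site $z$
of the first pair. They contribute at most
\begin{equation}
4K\Big[\sum_{\langle xy\rangle}\big(\lambda(x)+\lambda(y)\big)^2
+2d\sum_{j,x,z}\|F_{j,xz}\|\,\lambda(z)\Big]\leq24\,d\,K\|\lambda\|^2 .
\end{equation}
This proves \eqref{eq:agmon}.

\subsection{Summation over length scales}

Let $r$ run through the powers of two between $L^{2/3}$ and $L$. The cross section
of the cube contained in $\D$ has room for $k_r=\lfloor L/r\rfloor^{d-1}$ disjoint
channels of width $r$, parallel to the axis in Result~\ref{r1}. Slide a cube of
side $r$ along each channel, from inside $\D$ to the translate which is disjoint
from $\D$. The fraction of its sites in $\D$ passes from $1$ to $0$ in steps of at
most $1/r$. At some position $Q_g$ it lies in $[\frac14,\frac34]$. We take
$B_g=Q_g\cap\D$ and $B'_g=Q_g\setminus\D$. Cubes belonging to different $r$ may
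overlap.

Suppose first that $\theta_1\leq\theta\leq\pi$, where $\theta_1=L^{-3(d-1)/5}$, and
put $\sigma=\sin(\theta/2)\geq\theta/\pi$. For $t>0$ define
\begin{equation}
T=\prod_r\exp\Big(t\,r^{d-1}\sum_{g=1}^{k_r}Y_g\Big),
\end{equation}
with the smallest scale on the left. Then $(T^{-1})^\dagger$ is the same ordered
product with $t$ replaced by $-t$, and
\begin{equation}
\OD(\theta)=\big\langle(T^{-1})^\dagger e^{-i\theta N_\D/2}\Psi\,\big|\,
T\,e^{i\theta N_\D/2}\Psi\big\rangle .
\end{equation}
Since $B_g\subset\D$ and $B'_g\cap\D=\emptyset$, we have
$e^{-i\varphi N_\D}Y_ge^{i\varphi N_\D}=Y_g\cos\varphi-P_g\sin\varphi$. It follows
that
\begin{equation}
|\OD(\theta)|\leq\|T_+\Psi\|\,\|T_-\Psi\|,\qquad T_\pm=\prod_re^{F_r^\pm},
\label{eq:cs}
\end{equation}
where
\begin{equation}
F^\pm_r=t\,r^{d-1}\sum_{g=1}^{k_r}\big[\pm Y_g\cos(\theta/2)-\sigma P_g\big].
\end{equation}

Each bracket is the Hermitian part of $b_{B_g}^\dagger b_{B'_g}$ multiplied by a
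phase. Hence $F_r^\pm$ is a sum of two-site operators with
$\lambda_r(x)\leq4t/r$, and $\lambda_r$ is supported on at most $L^{d-1}r$ sites.
In particular $\|\lambda_r\|\leq4t(L^{d-1}/r)^{1/2}$ and
$\lambda_*\leq8tL^{-2/3}$. We switch on the factors from the largest scale
downwards, through the vectors
\begin{equation}
\Phi_{r,\tau}=e^{\tau F_r^\pm}\prod_{r'>r}e^{F^\pm_{r'}}\,\Psi,\qquad
0\leq\tau\leq1 .
\end{equation}
The sum of $\|\lambda_{r'}\|$ over $r'\geq r$ is geometric. For large $L$,
Eq.~\eqref{eq:agmon} therefore bounds the excess energy of $\Phi_{r,\tau}$ by
$CKt^2L^{d-1}/r$. As $k_r\geq(L/2r)^{d-1}$, this means
$\epsilon\leq C\alpha^2t^2$ for the cubes of side $r$.

Choose $t=t_dm^2\sigma/\alpha$, with $t_d>0$ so small that $Ct_d^2\leq\epsilon_d$.
For large $L$ we also have $r\geq r_0$ and $\sigma\geq C_0r^{1-d}$, because
$\frac35<\frac23$. Thus \eqref{eq:coh} applies to every $\Phi_{r,\tau}$, and
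\begin{equation}
\frac{\dd}{\dd\tau}\ln\|\Phi_{r,\tau}\|=\langle F_r^\pm\rangle
\leq-\tfrac14t\,m^2\sigma\,k_rr^{d-1}\leq-2^{-d-1}t\,m^2\sigma L^{d-1}.
\end{equation}
There are at least $\frac13\log_2L-1$ scales. Integrating over $\tau$, summing over
$r$ and using \eqref{eq:cs}, we obtain
\begin{equation}
|\OD(\theta)|\leq e^{-\Gamma\theta^2},\qquad
\Gamma=2c_d\,m^4\sqrt{\rho/K}\,L^{d-1}\ln L,
\label{eq:Gamma}
\end{equation}
for $\theta_1\leq\theta\leq\pi$ and a suitable $c_d>0$.

For $0<\theta<\theta_1$, choose an integer $j$ with
$\theta_1\leq j\theta\leq2\theta_1$. The quantity $1-|\OD(\theta)|^2$ is the mean of
$1-\cos\theta(N-N')$, where $N$ and $N'$ are independent measurements of $N_\D$.
Since $1-\cos jx\leq j^2(1-\cos x)$ and $\Gamma\theta_1^2\to0$, we have for large
$L$
\begin{equation}
1-|\OD(\theta)|^2\geq j^{-2}\big(1-e^{-2\Gamma j^2\theta^2}\big)
\geq\Gamma\theta^2 .
\end{equation}
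Hence $|\OD(\theta)|\leq e^{-\Gamma\theta^2/2}$, which completes the proof of
Result~\ref{r1}.

\section{Compressibility and the converse bound}

The same method, with weights built from the density, proves Result~\ref{r2}. In
this section constants may also depend on $K$, on $\kappa$ and on the width
$n_*$ of the spectrum of $n_x$. Optimizing \eqref{H3} over multiples of $w$ gives
\begin{equation}
|\langle N(w)\rangle|\leq\sqrt{2\kappa\E}\,\|w\| .
\label{eq:dens}
\end{equation}
By number conservation, conjugating $h_{xy}$ with $e^{N(w)}$ is the same as
conjugating it with $e^{(w_x-w_y)n_x}$. The Hermitian part of the result differs
from $h_{xy}$ by at most $K[\cosh(n_*(w_x-w_y))-1]$. For $0\leq w\leq1$, the vector
$e^{N(w)}\Psi$ therefore has $\E\leq C\|\nabla w\|^2$. Integrating \eqref{eq:dens}
along the segment between two such functions, both constant on cells, we find
\begin{equation}
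\ln\frac{\|e^{N(w)}\Psi\|}{\|e^{N(w')}\Psi\|}
\leq C\,\|w-w'\|\,\max\big(\|\nabla w\|,\|\nabla w'\|\big).
\label{eq:step}
\end{equation}

Let $\operatorname{dist}(x)$ be the distance from the cell of $x$ to $\D$, counted
in cells in the maximum norm. Put $w^{(r)}=(1-\operatorname{dist}/r)_+$ for
$r=1,2,4,\dots,r_*$, where $L/2<r_*\leq L$. Then $w^{(1)}$ is the indicator
function of $\D$, and
\begin{equation}
\|\nabla w^{(r)}\|^2\leq CL^{d-1}/r,\quad
\|w^{(2r)}-w^{(r)}\|^2\leq CL^{d-1}r,\quad \|w^{(r_*)}\|^2\leq CL^d .
\end{equation}
Multiply these functions by $t/2$, where $0<t\leq1$. Each step in the chain
$w^{(1)},w^{(2)},\dots,w^{(r_*)},0$ contributes at most $Ct^2L^{d-1}$ in
\eqref{eq:step}. The generating function
$Z(z)=\langle e^{z(N_\D-\bar n|\D|)}\rangle$ thus obeys
\begin{equation}
\ln Z(t)\leq Ct^2L^{d-1}\ln L .
\label{eq:subg}
\end{equation}
This bound extends to mixtures of ground states by linearity of $Z$.

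Equation \eqref{eq:dens} with $\E=0$ gives $\langle N_\D\rangle=\bar n|\D|$, so
$Z(t/2)\geq1$ by Jensen's inequality. The function $Z$ is analytic and bounded in
the strip $0\leq\operatorname{Re}z\leq t$. On the two edges,
$|Z(i\theta)|=|\OD(\theta)|$ and $|Z(t+i\theta)|\leq Z(t)$. Subharmonicity of
$\ln|Z|$ and the Poisson kernel of the strip give
\begin{equation}
0\leq\ln Z(t/2)\leq\int_{-\infty}^\infty
\frac{\ln|\OD(\theta)|\,\dd\theta}{2t\cosh(\pi\theta/t)}+\frac12\ln Z(t).
\end{equation}
The integrand is nowhere positive. Taking $t=\theta_0/\pi$, keeping only
$0\leq\theta\leq\theta_0$ and using \eqref{eq:subg} proves \eqref{eq:converse}.

Some averaging cannot be avoided for general domains. For half-integer $S$ and odd
$|\D|$, particle-hole symmetry reverses the sign of the parity, so that
$\OD(\pi)=0$ in a symmetric ground state of \eqref{eq:spin}.

\section{Hard-core and spin-$S$ bosons}

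It remains to prove Result~\ref{r3}. On every $\Lambda$ and for any real function
$a_{xy}$ on oriented bonds, the Hamiltonian \eqref{eq:spin} satisfies
\begin{align}
H-J\sum_{\langle xy\rangle}a_{xy}(S^1_x-S^1_y)
+\frac J2\sum_{\langle xy\rangle}a_{xy}^2&\geq E_0,\label{eq:gd1}\\
H-V\sum_{\langle xy\rangle}a_{xy}(S^3_x+S^3_y)
+\frac V2\sum_{\langle xy\rangle}a_{xy}^2&\geq E_0.\label{eq:gd2}
\end{align}
These are the Gaussian domination bounds of Refs.~\cite{dls,kls1}. We recall the
argument in \ref{app}, to make clear that the on-site term does not affect it.
Taking $a$ to be a gradient in \eqref{eq:gd1} gives \eqref{H2} for $\nu=1$, with
$\rho=J(S+\frac12)^2$. The case $\nu=2$ follows by rotation. For $V>0$, tile each
cell with dimers and take $a_{xy}=w_x/V$ on the dimers and zero elsewhere. Then
\eqref{eq:gd2} gives \eqref{H3} with $\kappa=1/2V$.

For \eqref{H1} we follow the sum rule argument of Kennedy, Lieb and
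Shastry~\cite{kls2} and of Kubo and Kishi~\cite{kk}. The additional point is that
it must apply to every homogeneous ground state $\omega$. Set $J=1$ and assume
$V<1$. Averaging over rotations about the $3$-axis and over the lattice point
group changes neither the energy nor the limit in \eqref{H1}, so we take $\omega$
to be invariant under both. For neighboring sites put
$e_1=\omega(S^1_xS^1_y)$ and $e_3=\omega(S^3_xS^3_y)$, and let
$u=\omega((S^2_x)^2-(S^3_x)^2)$. Write
$\omega(S^1_0S^1_x)=\int e^{iqx}\dd\mu(q)$. The limit in \eqref{H1} equals
$2\mu(\{0\})/(S+\frac12)^2$.

With $\gamma=d^{-1}\sum_i\cos q_i$, define
\begin{equation}
c(\gamma)=2d\big[e_1-Ve_3+\gamma(Ve_1-e_3)\big]+Uu .
\end{equation}
It is shown in \ref{app} that $c\geq0$ on $[-1,1]$ and that
\begin{equation}
\dd\mu(q)\leq\frac12\sqrt{\frac{c(\gamma)}{2d(1-\gamma)}}\;
\frac{\dd^dq}{(2\pi)^d}\qquad(q\neq0).
\label{eq:ir}
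\end{equation}
Since $u\leq S(S+1)/2$, the inequality $c(-1)\geq0$ implies
\begin{equation}
-e_3\leq e_1+\zeta,\qquad \zeta=\frac{US(S+1)}{4d(1-V)} .
\end{equation}
As $c$ is affine, it also implies, for $\gamma\geq0$,
\begin{equation}
c(\gamma)\leq(1+\gamma)c(0)\leq2d(1+\gamma)\big[(1+V)e_1+\zeta\big].
\end{equation}
The sum rule $e_1=\int\gamma\,\dd\mu$ now gives
\begin{equation}
\mu(\{0\})\geq e_1-\frac{I_d}2\sqrt{(1+V)e_1+\zeta},\qquad
I_d=\int\gamma_+\sqrt{\frac{1+\gamma}{1-\gamma}}\,\frac{\dd^dq}{(2\pi)^d}.
\end{equation}
Comparing the energy with that of the product state polarized along the $1$-axis
shows that $2e_1-Ve_3\geq S^2-US/4d$. Hence
\begin{equation}
e_1\geq e_*=\frac{S^2-US/4d-V\zeta}{2+V}.
\end{equation}
Thus \eqref{H1} holds, with $m$ independent of $\omega$, whenever $e_*>0$ and
\begin{equation}
I_d^2\Big(\frac{1+V}{e_*}+\frac{\zeta}{e_*^2}\Big)<4 .
\label{eq:crit}
\end{equation}

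The published values are $I_2=0.6468$ and $I_3=0.3499$~\cite[Table~1]{bu}. The
integrand of $I_d$ is convex in $\gamma$, so $I_d$ decreases with $d$ by Jensen's
inequality. For $U=0$, condition \eqref{eq:crit} reads
$I_d^2(1+V)(2+V)<4S^2$, which covers cases (i) and (ii). In case (iii) one has
$\zeta\leq0.56S^2$ and $e_*\geq0.33S^2$, so the left-hand side of
\eqref{eq:crit} is below $3.6$. This proves Result~\ref{r3}.

\section{Conclusion \& Outlook}

We have shown that a condensate and phase stiffness force the parity order to
decay at least as fast as $\exp(-cL^{d-1}\ln L)$. For $d=2$ and $\theta=\pi$ this
is the decay predicted in Ref.~\cite{rath}. It is now established for microscopic
Hamiltonians at half and at unit filling, with no approximation.

Because \eqref{eq:main} is uniform in $\theta$, it also applies to the fractional
brane parity of Refs.~\cite{fazzini,hur}. For a cube and
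$\theta_L=aL^{-(d-1)/2}$ with $a>0$, it gives $|\OD(\theta_L)|\leq L^{-ca^2}$ in the
SF. Suppose instead that the ground state is unique and has a gap uniformly in
$\Lambda$, as is the case for \eqref{eq:spin} with integer $S$ and large
$U$~\cite{yarotsky}. Density correlations then decay exponentially~\cite{hk}, and
number conservation gives
$\operatorname{Var}N_\D=-\operatorname{Cov}(N_\D,N_{\Lambda\setminus\D})\leq
CL^{d-1}$. Hence $|\OD(\theta_L)|\geq1-Ca^2/2$. For small $a$, the fractional
parity of the spin-one model is therefore bounded away from zero at large $U$, and
it tends to zero in the range (iii).

Several questions remain open. For the Bose-Hubbard model with finite $U$ and the
usual bosonic hopping amplitudes, we have not verified \eqref{H1} and \eqref{H2}.
There, with an occupation cutoff, Result~\ref{r1} reduces the $L\ln L$ decay to
these two standard properties. The converse bound holds only on average over
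$\theta$, and in our examples it requires $V>0$. Finally, the constant in
\eqref{eq:main} is not sharp. The exact coefficient, and with it the cusp at
$\theta=\pi$ predicted in Ref.~\cite{cusp}, would need finer control of the
weighted states than their energy provides.

\appendix
\section{Details about the infrared bound}
\label{app}

To prove \eqref{eq:gd1} and \eqref{eq:gd2}, rotate the spins of one sublattice by
$\pi$ about the $1$-axis. The bond term becomes
$-JS^1_xS^1_y-J(iS^2_x)(iS^2_y)-VS^3_xS^3_y$, in which all matrices are real, and
the on-site term is unchanged. Completing the square, the field enters through
$\frac J2(S^1_x-S^1_y-a_{xy})^2$ in the first case and through
$\frac V2(S^3_x-S^3_y\mp a_{xy})^2$ in the second.

Cut $\Lambda$ into two halves along planes through bonds. The Hamiltonian with
field then has the form $A\otimes1+1\otimes B-\sum_iC_i\otimes D_i$ with real
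matrices. By the matrix inequality of Ref.~\cite{kls1}, its lowest eigenvalue is
at least the mean of the lowest eigenvalues of
$A\otimes1+1\otimes A-\sum_iC_i\otimes C_i$ and
$B\otimes1+1\otimes B-\sum_iD_i\otimes D_i$. These two operators belong to the
same family, with the field of one half reflected onto the other and with no
field on the cut bonds. Among the fields that minimize the lowest eigenvalue,
choose one with the fewest nonzero entries. If it had a nonzero entry, a cut
through that bond would produce a minimizer with fewer. Hence $a=0$ is a
minimizer, as claimed.

We turn to \eqref{eq:ir}, with $J=1$. Restrict $\omega$ to a large cube of even
side, identify the cube with $\Lambda$, and average over translations. The local
expectations of the resulting state converge to those of $\omega$, and its excess
energy is $o(|\Lambda|)$. Let $a$ and $v$ be real, even, finitely supported
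functions on $\mathbb Z^d$. Apply the measurement \eqref{eq:Pi} to the commuting
operators $A_x=\sum_za(x-z)S^1_z$, $x\in\Lambda$. For each outcome $y$ use
\begin{equation}
H-E_0\geq S^1(f)-\tfrac12\langle f,(-\Delta)^{-1}f\rangle,\qquad
f=-\eta^{-2}\Delta(v*y),
\label{eq:feedback}
\end{equation}
which is \eqref{eq:gd1}. We integrate over $y$ with the help of \eqref{eq:ids},
divide by $|\Lambda|$, and let $\Lambda$ grow.

On the left, the channel $\M$ rotates the spin at $x$ about the $1$-axis by the
random angle $\varphi_x=(a*\xi)_x$. To second order, such a rotation changes the
energy of a bond by
\begin{equation}
\tfrac12\big[(\varphi_x^2+\varphi_y^2)(e_1-Ve_3)
+2\varphi_x\varphi_y(Ve_1-e_3)\big]
\end{equation}
and that of a site by $\frac12Uu\varphi_x^2$. Odd orders average to zero, and the
remainder is $O(\eta^{-4})$ per site. The left-hand side of \eqref{eq:feedback}
thus tends to $(8\eta^2)^{-1}\int c\,\hat a^2+O(\eta^{-4})$, where integrals
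without a measure refer to $\dd^dq/(2\pi)^d$. With $\varepsilon_q=2d(1-\gamma)$,
the right-hand side tends to
\begin{equation}
\frac1{\eta^2}\int\varepsilon_q\,\hat a\,\hat v\,\dd\mu
-\frac1{2\eta^2}\int\varepsilon_q\,\hat v^2
-\frac1{2\eta^4}\int\varepsilon_q\,\hat a^2\hat v^2\,\dd\mu .
\end{equation}
Multiplying by $\eta^2$ and letting $\eta\to\infty$ gives
\begin{equation}
\int\varepsilon_q\,\hat a\,\hat v\,\dd\mu\leq
\int\Big(\frac{c\,\hat a^2}8+\frac{\varepsilon_q\hat v^2}2\Big).
\end{equation}
By uniform approximation this holds for all real, even, continuous $\hat a$ and
$\hat v$. The choice $\hat v=0$ shows that $c\geq0$. Next let $w\geq0$ be even and
continuous, and let it vanish near $q=0$. For $\beta>0$ take the nonnegative
functions with
\begin{equation}
\hat a^2=\frac{2w}{\sqrt{\varepsilon_q(c+\beta)}},\qquad
\hat v^2=\frac{w\sqrt{c+\beta}}{2\varepsilon_q^{3/2}} .
\end{equation}
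Then $\varepsilon_q\hat a\hat v=w$, and the limit $\beta\to0$ yields
$\int w\,\dd\mu\leq\frac12\int w\sqrt{c/\varepsilon_q}$. Since $\mu$ is even, this
is \eqref{eq:ir}.

\end{document}
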